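# Critical balance and admissible spectra in the forced-dissipated three-dimensional Gross-Pitaevskii model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proment, Nazarenko and Onorato found numerically that the exponent of the direct-cascade spectrum $k^{-\alpha}$ in the 3D Gross-Pitaevskii equation depends on the large-scale damping. They attributed $\alpha=2$ to a conjectured critical balance. We prove a global form of this balance from the equation itself, with no closure and for arbitrarily strong nonlinearity. For any weak dissipation, the density variance is at most four times the linear energy, up to an explicit small error. Hence, if the healing wave number lies a fraction $s>1/2$ of the way along the inertial range on a logarithmic scale, then either $\alpha\le 3-2s$ or the density is asymptotically uniform. In particular, $k^{-2}$ cannot be the spectrum of a fully nonlinear cascade without a condensate. For weak uniform friction and a hundred or more forced modes, the ratio of nonlinear to linear energy lies between $1/4$ and $3.4$ at every strong forcing. With friction and viscosity, the linear energy dissipated per particle is comparable to the mean density.

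## 1. INTRODUCTION

Weak wave turbulence (WWT) gives the analogue of the Kolmogorov spectrum for dispersive waves, as a solution of a kinetic equation [1]. It does not apply when the nonlinearity is strong. The usual substitute is then the *critical balance* (CB) conjecture, which goes back to Phillips [2] and to Goldreich and Sridhar [3]. It says that the turbulence saturates when the nonlinear term becomes as large as the linear one.

Proment, Nazarenko and Onorato [4] tested both descriptions on the defocusing Gross-Pitaevskii equation (GPE),
$$i\partial_t\psi+\Delta\psi-|\psi|^2\psi=0,\tag{1}$$
with random large-scale forcing and hyper-viscosity. They reported wave-action spectra $n_{1D}\sim k^{-\alpha}$ with $\alpha=1$ for large-scale friction, $\alpha=3/2$ on a growing condensate, and $\alpha=2$ for hypo-viscosity. In the last case there was no condensate, and the ratio $\eta$ of nonlinear to linear energy stayed of order one as the forcing varied. They interpreted this as CB throughout the inertial range.

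The weak regimes have since been refined. Zhu et al. derived the logarithmic correction and constant of the four-wave spectrum [5] and the spectra of Bogoliubov waves [6]. There are also rigorous results on the kinetic equation and its derivation [7, 8].

The strong regime remains unsettled. Inverse-cascade simulations find the CB exponent only at intermediate forcing, and a condensate at stronger forcing [9]. A many-component model gives different exponents [10]. For the randomly forced equation, flux laws are known under assumptions on the dissipation [11], as are lower bounds on high Sobolev norms [12]. None of these works proves a form of CB or restricts $\alpha$ in strong turbulence.

The aim of this paper is to do both. We prove that CB is an upper bound on density fluctuations, and deduce which exponents are possible without a condensate. We also prove that $\eta$ is of order one for a class of dampings, and determine the power dissipated by the cascade up to absolute constants. We do not prove that the spectrum is a power law.

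Section 2 gives the conservation laws and the inequality on which the work rests. Section 3 introduces the forced model and the main bound. Section 4 treats three types of dissipation (**CASE 1** to **CASE 3**), and section 5 concludes. The longer proofs are in the appendices.

## 2. Theoretical background

We work in a periodic cube of side $L$. Square brackets denote the spatial mean, $\|F\|_p=[|F|^p]^{1/p}$, and $\nabla^2$ is the Hessian. The letters $C,c$ stand for positive absolute constants. We set
$$\rho=|\psi|^2,\quad m=[\rho],\quad \delta\rho=\rho-m,$$
$$K=[|\nabla\psi|^2],\quad Z=[|\Delta\psi|^2],\quad H=K+\tfrac12[\rho^2].$$

### 2.1. Fluid form

Add an arbitrary force to (1):
$$\partial_t\psi=i\Delta\psi-i\rho\psi+f.\tag{2}$$
The density and the current $\mathbf j=2\,\mathrm{Im}(\psi^*\nabla\psi)$ obey
$$\partial_t\rho+\nabla\cdot\mathbf j=\sigma,\qquad \partial_t\mathbf j+\nabla\cdot\Pi=4\,\mathrm{Im}(f^*\nabla\psi),\tag{3}$$
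where $\sigma=2\,\mathrm{Re}(\psi^*f)$ and
$$\Pi=4S-\nabla^2\rho+\big(\rho^2-2\,\mathrm{Im}(\psi^*f)\big)I,\qquad S=\mathrm{Re}(\nabla\psi^*\otimes\nabla\psi)\ge0 .$$
We also have
$$4\rho S=\mathbf j\otimes\mathbf j+\nabla\rho\otimes\nabla\rho.\tag{4}$$
These identities remain valid on vortex lines.

### 2.2. A virial inequality

**Proposition.** *Let $\psi$ solve (2), and be continuous and piecewise $C^1$ in time with values in smooth functions. For $0<\varepsilon\le1$,*
$$\begin{aligned}\int_0^T\frac{[\rho^{7/3}]}{m^{1/3}}\,dt\le{}&(1+C\varepsilon)\int_0^T\Big([\rho^2]+\frac43K\Big)dt+C\int_0^T\Big(\frac{\varepsilon m}{L^2}+\frac{L^2\|f\|_2^2}{\varepsilon}\Big)dt\\&+CL\big(\sqrt{mK}\,|_{t=0}+\sqrt{mK}\,|_{t=T}\big).\end{aligned}\tag{5}$$
The integrand on the left is taken to be zero when $m=0$.

The proof is in Appendix A. The quantity $\rho^{1/3}\times\text{pressure}$, and the use of a Monge-Ampère equation to bound it, come from Serre's compensated integrability for classical gases [13]. His theorem requires a positive stress tensor, which the Schrödinger equation lacks. Our proof also has to allow for a force that creates and destroys particles.

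## 3. Forced-dissipated GPE

### 3.1. Sustained runs

The continuous-time version of the model of [4] is
$$d\psi=(i\Delta\psi-i\rho\psi-\mathcal D)\,dt+d\zeta,\qquad \zeta=f_0\sum_{\mathbf k\in\mathbb F}\beta_{\mathbf k}(t)e^{i\mathbf k\cdot\mathbf x}.\tag{6}$$
The $\beta_{\mathbf k}$ are independent complex Brownian motions with $\mathbb E|\beta_{\mathbf k}(t)|^2=t$. The set $\mathbb F$ contains $N\ge2$ modes. Their largest wave number is $k_f\ge2\pi/L$, and their mean square wave number is $\bar k^2$. Particles are injected at the rate $Q=Nf_0^2$.

The dissipation $\mathcal D$ may be any term, linear or not, that is continuous in time with values in smooth functions. This includes all the choices made in [4].

A *sustained run* is a spatially smooth solution with $\sup_t\mathbb E H^2<\infty$. For the well-posedness theory of such equations, see [14, 15]. Averages are defined by
$$\langle F\rangle=\lim_{n\to\infty}\frac1{T_n}\int_0^{T_n}\mathbb E\,[F]\,dt,$$
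along any sequence $T_n\to\infty$ for which the averages used below converge. For a stationary solution these are ensemble averages.

We write
$$\bar\rho=\langle\rho\rangle=\xi^{-2},\qquad \mathcal E_{lin}=\langle K\rangle,\qquad \eta=\frac{\langle\rho^2\rangle}{2\mathcal E_{lin}},\qquad g=\frac{\langle\rho^2\rangle}{\langle m^2\rangle}.$$
Here $\xi$ is the healing length and $\eta$ is the energy ratio measured in [4]. The number $g\ge1$ measures density fluctuations, since $\langle\delta\rho^2\rangle=(1-1/g)\langle\rho^2\rangle$. A Gaussian field with many modes has $g=2$. We speak of a *condensate* when $g\to1$, with no requirement on the phase.

### 3.2. Balance relations

In sections 4.2 and 4.3 the dissipation is $\mathcal D=D\psi$, where $D$ is a Fourier multiplier with rates $\gamma_{\mathbf k}>0$. Put $n_{\mathbf k}=\langle|\psi_{\mathbf k}|^2\rangle$, and let
$$P=2\langle\nabla\psi^*\cdot D\nabla\psi\rangle$$
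be the dissipation rate of the linear energy. Itô's formula for $m$, $m^2/2$ and $H$ gives
$$2\langle\psi^*D\psi\rangle=Q,\tag{7}$$
$$2\langle m\,\psi^*D\psi\rangle=Q\bar\rho+f_0^2\sum_{\mathbb F}n_{\mathbf k}\le(1+1/N)\,Q\bar\rho,\tag{8}$$
$$P+2\,\mathrm{Re}\langle\rho\,\psi^*D\psi\rangle=Q(\bar k^2+2\bar\rho).\tag{9}$$
The stochastic integrals have zero mean because their quadratic variation rates grow at most like $H^{3/2}$. Subtracting (8) from (9), we find
$$P+2\,\mathrm{Re}\langle\delta\rho\,\psi^*D\psi\rangle\ge\tfrac12Q\bar\rho.\tag{10}$$

### 3.3. Critical balance as an upper bound

The weakness of the forcing and dissipation, relative to the nonlinear dynamics, is measured by
$$\theta^2=L^2\left(\frac{\sqrt N\,Q}{\bar\rho}+\frac{\langle|\mathcal D|^2\rangle}{\bar\rho^2}\right).\tag{11}$$

**Theorem 1.** *Every sustained run with $\bar\rho\ge k_f^2$ and $\theta\le c$ satisfies*
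$$g\le(1+C\theta)\Big(1+\frac{2}{3\eta}\Big)^3.\tag{12}$$
*In particular,*
$$1-\frac1g\le\frac2\eta+C\theta,\qquad\text{that is,}\qquad\langle\delta\rho^2\rangle\le4\,\mathcal E_{lin}+C\theta\langle\rho^2\rangle.\tag{13}$$

Inequality (12) is proved in Appendix B. It implies (13) because $(1+y)^{-3}\ge1-3y$.

Thus the nonlinear energy can greatly exceed the linear one only in a condensate. For example, $g=2$ forces $\eta<2.6$ when $\theta$ is small. A weak long sound wave has $\langle\delta\rho^2\rangle\simeq2\mathcal E_{lin}$, within a factor of two of (13).

## 4. Three types of dissipation

The settings and results are summarized in the following table.

| case | dissipation | result |
|---|---|---|
| **CASE 1** | arbitrary | $\alpha\le3-2s$, or a condensate |
| **CASE 2** | rates of comparable size | $\eta$ of order one at all strong forcing |
| **CASE 3** | friction and viscosity | $P$ of order $Q\bar\rho$ |

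### 4.1. CASE 1 - admissible exponents

Suppose that the spectrum is comparable to $A_0k^{-\alpha}$ between $k_f$ and $k_d=\Lambda k_f$, with $1<\alpha<3$. Suppose also that the modes beyond $k_d$ hold at most a comparable amount of linear energy. Then $A_0k_f^{1-\alpha}$ is at most of order $\bar\rho$, and the modes below $k_f$ hold linear energy at most $k_f^2\bar\rho$. Hence
$$\mathcal E_{lin}\le C_1\,\bar\rho\,k_f^2\Lambda^{3-\alpha}.\tag{14}$$
This is the only property of the spectrum that we use.

We also assume
$$\langle|\mathcal D|^2\rangle\le C_1Qk_d^2.\tag{15}$$
For a linear damping, (15) says that the mean damping rate of the removed particles is at most of the order of the wave frequency at $k_d$.

**Theorem 2.** *Fix the box and the forcing. Consider sustained runs with arbitrary dissipations and $\Lambda\to\infty$, for which (14) and (15) hold with a fixed $C_1$. Suppose that*
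$$1/\xi\ge k_f^{1-s}k_d^{\,s}\qquad\text{for some fixed } s>1/2 .$$
*If $\alpha>3-2s$, then $g\to1$.*

*Proof.* We have $\bar\rho\ge k_f^2\Lambda^{2s}$. By (11) and (15),
$$\theta^2\le L^2Qk_f^{-2}\big(\sqrt N\Lambda^{-2s}+C_1\Lambda^{2-4s}\big)\to0 .$$
Since $\langle\rho^2\rangle\ge\bar\rho^2$, inequalities (13) and (14) give
$$1-1/g\le4C_1\Lambda^{3-\alpha-2s}+C\theta\to0.\qquad\square$$

A $k^{-3/2}$ spectrum therefore implies a condensate when $s>3/4$, and a $k^{-2}$ spectrum does so when $s>1/2$.

The CB picture of [4] has the nonlinearity comparable to the dispersion up to $k_d$. The nonlinear frequency is of order $\bar\rho$, so this corresponds to $s=1$. In that case every exponent $1<\alpha<3$ forces a condensate.

Consequently, a long $k^{-2}$ range with order-one density fluctuations has only two options. It can extend far beyond $1/\xi$, with at least half of its logarithmic length there. Or it can be followed by another range that holds much more linear energy. The second option is consistent with [9], where the CB exponent is seen at $k\xi\lesssim1$, next to a weakly turbulent range.

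### 4.2. CASE 2 - friction

Assume that
$$\gamma_{\mathbf k}\ge\mu>0,\qquad \|D\psi\|_4\le M\mu\|\psi\|_4 .\tag{16}$$
Testing on plane waves shows that $\gamma_{\mathbf k}\le M\mu$. Uniform friction has $M=1$.

One may add a large-scale friction, or a hypo-viscosity that is finite at $\mathbf k=0$, with rates $\Gamma_{\mathbf k}\ge0$. Then $M\le1+\mu^{-1}(\sum\Gamma_{\mathbf k}^2)^{1/2}$. In these examples every run started from smooth deterministic data is sustained (Appendix C).

**Theorem 3.** *Assume (16) and $M^5\sqrt N\mu L^2\le c$. For every forcing amplitude with $Q\ge2M\mu k_f^2$, every sustained run satisfies*
$$\frac1{8M}\le\eta\le100M^2 .$$
*For uniform friction and $N\ge100$,*
$$\frac14\le\frac1{2(1+k_f^2\xi^2)}\le\eta\le3.4 .$$

*Proof.* By (7), $\bar\rho\ge Q/(2M\mu)\ge k_f^2$. Also $\langle|D\psi|^2\rangle\le M^2\mu^2\bar\rho$. Hence
$$\theta^2\le2M\sqrt N\mu L^2+(M\mu L^2)^2\le3c/M^4 ,$$
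and Theorem 1 applies at every such amplitude.

For the lower bound, (9) and (16) give
$$2\mu\mathcal E_{lin}\le3Q\bar\rho+2M\mu\langle\rho^2\rangle\le8M\mu\langle\rho^2\rangle .$$
This is $\eta\ge1/(8M)$.

For the upper bound, (8) gives $\frac12Q\bar\rho\ge\frac23\mu\langle m^2\rangle$. By Hölder's inequality, the left side of (10) is at most
$$2M\mu\big(\mathcal E_{lin}+\langle\delta\rho^2\rangle^{1/2}\langle\rho^2\rangle^{1/2}\big).$$
Dividing by $2M\mu\langle\rho^2\rangle$, we obtain
$$\frac1{2\eta}+\sqrt{1-\frac1g}\ \ge\ \frac1{3Mg}.$$
Put $y=2/\eta+C\theta$. By (13),
$$y/4+\sqrt y\ge(1-y)/(3M),$$
which is false for $y\le1/(25M^2)$. Choose $c$ so that $C\theta\le1/(50M^2)$. Then $\eta\le100M^2$.

For uniform friction, (7) to (9) become
$$\langle m^2\rangle\le(1+1/N)\bar\rho^2,\qquad \mathcal E_{lin}+\langle\rho^2\rangle=\bar\rho(\bar k^2+2\bar\rho).$$
The lower bound follows from $\langle\rho^2\rangle\ge\bar\rho^2$. The same relations give $g\,(1+1/(2\eta))\ge2N/(N+1)>1.98$. By (12),
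$$(1+C\theta)\Big(1+\frac2{3\eta}\Big)^3\Big(1+\frac1{2\eta}\Big)>1.98 .$$
The product of the last two factors is below $1.97$ when $\eta\ge3.4$. For small $c$ this proves the upper bound. $\square$

The insensitivity of $\eta$ to the forcing, which was the evidence for CB in [4], thus holds for these dampings over an unbounded range of amplitudes.

For fixed $M$, the theorem together with (8) and (12) shows that $\mathcal E_{lin}$ is comparable to $\bar\rho^2$. Suppose that a power law with $1<\alpha<3$ holds fixed fractions of the mass and of the linear energy, and that $1/\xi=k_f^{1-s}k_d^s$. It must then lie on the borderline $\alpha=3-2s$ as $\Lambda\to\infty$.

The condition $N\ge2$ is necessary. With one forced mode there is a plane-wave run, and its $\eta$ is unbounded as the forcing grows.

### 4.3. CASE 3 - friction and viscosity

Now let $\gamma_{\mathbf k}=\mu+\nu k^2$, with $\mu>0$ and $\nu\ge0$. Runs started from smooth deterministic data are again sustained, and all moments of $H$ are bounded (Appendix C).

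In WWT the interactions conserve the linear energy, so $P=Q\bar k^2$. This relation underlies the Fjørtoft argument. For $\nu=0$ it is compatible with (7) to (9) at any density, with the Gaussian value $\langle\rho^2\rangle=2\bar\rho^2$. The next theorem shows that it fails in strong turbulence and gives its replacement.

**Theorem 4.** *Fix the box and the forcing. If $\mu$ and $\nu^2/\mu$ are small enough, every run started from smooth deterministic data satisfies*
$$c\,Q\bar\rho\le P\le3\,Q\bar\rho,\qquad \eta\ge1/6.\tag{17}$$
*Moreover, $\bar\rho\to\infty$ and $\theta\to0$ as $\mu$ and $\nu^2/\mu$ tend to zero.*

*Proof.* Here $Q=2\mu\bar\rho+2\nu\mathcal E_{lin}$ and $P=2\mu\mathcal E_{lin}+2\nu\langle Z\rangle$. Integration by parts gives
$$\mathrm{Re}[\rho\psi^*D\psi]=\mu[\rho^2]+\nu\big[\rho|\nabla\psi|^2+\tfrac12|\nabla\rho|^2\big].\tag{18}$$
Thus (9) implies $P+2\mu\langle\rho^2\rangle\le Q(k_f^2+2\bar\rho)$.

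From $\mathcal E_{lin}^2\le\bar\rho\langle Z\rangle$ we get $P\ge Q\mathcal E_{lin}/\bar\rho$, so $\mathcal E_{lin}\le\bar\rho(k_f^2+2\bar\rho)$. Therefore
$$Q\le2\bar\rho(\mu+\nu k_f^2+2\nu\bar\rho),$$
and $\bar\rho\to\infty$. Once $\bar\rho\ge k_f^2$, we have
$$P+2\mu\langle\rho^2\rangle\le3Q\bar\rho,\qquad \mathcal E_{lin}\le3\bar\rho^2,\qquad\bar\rho\le Q/(2\mu).\tag{19}$$
This proves the upper bound on $P$ and the bound on $\eta$. Also $\langle|D\psi|^2\rangle=(\mu Q+\nu P)/2$, so $\theta\to0$.

For the lower bound, put $X=[(\rho+m)\,\delta\rho^2]$. Appendix C shows that
$$\nu\langle X\rangle\le CQ\bar\rho.\tag{20}$$
By (10) and the Cauchy-Schwarz inequality,
$$\tfrac12Q\bar\rho\le P+2\mu\langle\delta\rho^2\rangle+2\nu\langle X\rangle^{1/2}\langle Z\rangle^{1/2}.$$
Using (13), (19) and (20), we obtain
$$\tfrac12Q\bar\rho\le5P+C\theta Q\bar\rho+C\sqrt{PQ\bar\rho}.$$
For small $\theta$ this gives $P\ge cQ\bar\rho$. $\square$

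The ratio $P/Q$ is the mean of $k^2$ over the particles that are removed. So (17) states that their mean linear frequency is comparable to the nonlinear frequency $\bar\rho$.

Modes with $k\le k_0$ dissipate linear energy at a rate at most $k_0^2Q\le C(k_0\xi)^2P$. Almost none of it is therefore dissipated at $k\ll1/\xi$: the direct cascade must reach the healing scale.

If $\nu Q\ll\mu^2$, then $\bar\rho\simeq Q/(2\mu)$ and $P$ is of order $Q^2/\mu$. At fixed forcing, the power of the direct cascade thus depends on the friction that absorbs the particles.

## 5. Conclusions

We have obtained three results on the forced-dissipated GPE without a statistical closure.

- For arbitrary weak dissipation, the linear energy bounds the density variance. A spectrum steeper than $k^{-(3-2s)}$ then requires a condensate.
- For friction-type damping, the two energies are comparable at all strong forcing.
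- For friction with viscosity, the cascade reaches the healing scale and dissipates linear energy at a rate of order $Q\bar\rho$.

The global energy balance proposed in [4] is therefore correct for friction-type damping. Its extension to a $k^{-2}$ law over a long, fully nonlinear range without a condensate is not.

The results require small $\theta$, and we do not claim that the $256^3$ simulations of [4] meet this condition. Theorems 1 and 2 allow hyper-viscosity, but Theorems 3 and 4 do not. Extending those two theorems, and proving that a power law forms at all, remain open.

## Appendix A. Proof of the Proposition

### A.1. A sign lemma

*If $u$ is smooth and periodic and $A=I+\nabla^2u>0$, then*
$$[\det A\;A:\nabla^2\log\det A]\le0.\tag{A.1}$$

Write $A^{ab}$ for the entries of $A^{-1}$. Since $A$ is a Hessian,
$$\partial_c\partial_d\log\det A=A^{ab}\partial_a\partial_bA_{cd}-\mathrm{tr}(A^{-1}\partial_cA\,A^{-1}\partial_dA).$$
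The traces form a Gram matrix, so their contraction with $A_{cd}$ is nonnegative. The cofactor matrix $\det A\,A^{ab}$ is divergence free, and so
$$[\det A\,A^{ab}A_{cd}\,\partial_a\partial_bA_{cd}]=-[\det A\,A^{ab}\,\partial_aA_{cd}\,\partial_bA_{cd}]\le0 .$$
This proves (A.1). Computations of this type appear in Kolesnikov's work on transport maps [16].

### A.2. The multiplier

Fix $\kappa>0$, and put $r=\rho+\kappa$, $m_\kappa=m+\kappa$ and $\lambda=\varepsilon/L^2$. At each time solve
$$\det A=\frac{rw}{m_\kappa},\qquad A=I+\nabla^2u>0,\qquad w=e^{\lambda u}.\tag{A.2}$$

For $\lambda>0$ and smooth periodic $F>0$, the equation $\det(I+\nabla^2u)=Fe^{\lambda u}$ has a unique smooth periodic solution with $I+\nabla^2u>0$. This is the Aubin-Yau theorem [17, 18] on a flat complex torus, where uniqueness makes the solution independent of the imaginary directions. The linearization $A^{-1}:\nabla^2-\lambda$ is invertible, so $u$ is continuous and piecewise $C^1$ in time.

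Periodicity and the convexity of $u+|\mathbf x|^2/2$ give $|\partial_au|\le L/2$. Since $[\det A]=1$, we have $[rw]=[r]$, so $u$ vanishes somewhere. Hence
$$|\nabla u|\le L,\qquad e^{-\varepsilon}\le w\le e^{\varepsilon}.$$

Define $V=-[w\,\mathbf j\cdot\nabla u]$, which satisfies $|V|\le CL\sqrt{mK}$. Put
$$\chi=\partial_tu,\qquad B=A-I+\lambda\nabla u\otimes\nabla u .$$
Then $\nabla(w\nabla u)=wB$ and $\partial_t(w\nabla u)=\nabla(w\chi)$. By (3),
$$\dot V=J-[w\,\Pi:B]-4[w\,\mathrm{Im}(f^*\nabla\psi)\cdot\nabla u],\qquad J=-[\mathbf j\cdot\nabla(w\chi)].\tag{A.3}$$
We estimate the terms using
$$\mathcal R=\varepsilon K+\lambda m_\kappa+\|f\|_2^2/\lambda,\qquad \mathcal G=\lambda[wr|\nabla^2u|^2].$$
The last term of (A.3) is at most $CL\|f\|_2\sqrt K\le C\mathcal R$.

### A.3. Estimates

*Motion of the multiplier.* Differentiating (A.2) in time gives
$$\nabla\cdot(rwA^{-1}\nabla\chi)-\lambda rw\chi=w(\tilde\sigma-\nabla\cdot\mathbf j),\qquad\tilde\sigma=\sigma-r[\sigma]/m_\kappa .$$
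Multiplying by $\chi$ and averaging, we get
$$J=[rw(A^{-1}\nabla\chi\cdot\nabla\chi+\lambda\chi^2)]+[w\chi\tilde\sigma].$$
Subtract this from twice the definition of $J$, and complete the squares:
$$\begin{aligned}J&=\big[w(-2\mathbf j\cdot\nabla\chi-rA^{-1}\nabla\chi\cdot\nabla\chi)\big]-\big[w\big(\chi(2\lambda\mathbf j\cdot\nabla u+\tilde\sigma)+\lambda r\chi^2\big)\big]\\&\le\Big[\frac{wA\mathbf j\cdot\mathbf j}{r}\Big]+\Big[\frac{w(2\lambda\mathbf j\cdot\nabla u+\tilde\sigma)^2}{4\lambda r}\Big].\end{aligned}$$
Now $|\mathbf j|^2/r\le4|\nabla\psi|^2$ and $[\tilde\sigma^2/r]\le[\sigma^2/r]\le4\|f\|_2^2$. Thus
$$J\le[wA\mathbf j\cdot\mathbf j/r]+C\mathcal R.\tag{A.4}$$

*Kinetic stress.* By (4), $4rS\ge\mathbf j\otimes\mathbf j+\nabla r\otimes\nabla r$. Therefore
$$-4[wS:B]\le4e^\varepsilon K-[wA\mathbf j\cdot\mathbf j/r]-[wA\nabla r\cdot\nabla r/r].\tag{A.5}$$
The second term on the right cancels the first term of (A.4).

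*Quantum stress.* Its contribution to (A.3) is
$$[w\nabla^2\rho:B]=[w\nabla^2r:A]-[w\Delta\rho]+\lambda[w\nabla^2\rho:\nabla u\otimes\nabla u].\tag{A.6}$$
Combine the first term with the last term of (A.5). By (A.2) and (A.1), their sum is
$$\begin{aligned}[wr\,A:\nabla^2\log r]&=m_\kappa[\det A\;A:\nabla^2\log\det A]-\lambda[wr\,A:\nabla^2u]\\&\le-\tfrac34\mathcal G+3\lambda m_\kappa .\end{aligned}$$
Here we used $A:\nabla^2u=|\nabla^2u|^2+\Delta u\ge\frac34|\nabla^2u|^2-3$.

Integrate the other two terms of (A.6) by parts once. Since $|\nabla\rho|\le2\sqrt r\,|\nabla\psi|$ and $\lambda|\nabla u|^2\le1$, they are at most
$$C\lambda L\big[w\sqrt r\,|\nabla\psi|\,(|\nabla^2u|+1)\big]\le\tfrac14\mathcal G+C\mathcal R .$$

*Pressure.* We have $\mathrm{tr}B=\Delta u+\lambda|\nabla u|^2$. The part due to the force satisfies
$$2[w\,\mathrm{Im}(\psi^*f)\,\mathrm{tr}B]\le C\big[w\sqrt r\,|f|\,(|\nabla^2u|+1)\big]\le\tfrac14\mathcal G+C\mathcal R .$$
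For the remaining part, $\mathrm{tr}A\ge3(\det A)^{1/3}$ gives
$$-[w\rho^2\,\mathrm{tr}B]\le3e^{\varepsilon}[\rho^2]-3e^{-4\varepsilon/3}\big[\rho^2(r/m_\kappa)^{1/3}\big].$$

Adding all the estimates, we obtain
$$\dot V+3e^{-4\varepsilon/3}\big[\rho^2(r/m_\kappa)^{1/3}\big]\le e^{\varepsilon}\big(3[\rho^2]+4K\big)+C\mathcal R .$$
Integrate in time and let $\kappa\to0$, using Fatou's lemma. This proves (5). $\square$

## Appendix B. Proof of Theorem 1

The Proposition does not allow white noise, so we first subtract its rough part.

Let $y(t)$ be a standard real Brownian motion and $\delta>0$. Let $y^\delta$ interpolate $y$ linearly between the successive times at which $y$ has moved by $\delta$. Then $|y-y^\delta|\le2\delta$.

The lengths of the intervals are independent copies of $\delta^2\tau$, where $\tau$ is the exit time from $(-1,1)$. We have $\mathbb E\tau=1$ and $\mathbb E\tau^{-1}<\infty$. Each interval contributes a copy of $\tau^{-1}$ to $\int|\dot y^\delta|^2dt$. Wald's identity and the elementary renewal theorem give
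$$\limsup_{T\to\infty}\frac1T\,\mathbb E\int_0^T|\dot y^\delta|^2dt\le C\delta^{-2}.$$
The interpolant is not adapted. This does no harm, because (5) holds path by path.

Apply the construction to the $2N$ real components of $\zeta$, and put $z=\zeta-\zeta^\delta$ and $h=2Nf_0\delta$. Passing to a subsequence of $T_n$ if necessary, we have
$$|z|\le h,\qquad|\nabla z|\le k_fh,\qquad|\Delta z|\le k_f^2h,\qquad\langle|\dot\zeta^\delta|^2\rangle\le CNQ^2/h^2 .$$
The field $v=\psi-z$ solves (2) with
$$f=-\mathcal D+\dot\zeta^\delta+i\Delta z-i(|\psi|^2\psi-|v|^2v).$$
The last term has modulus at most $Ch(\rho+h^2)$.

Put $R=\langle\rho^2\rangle^{1/2}$, so that $R\ge\bar\rho\ge k_f^2\ge L^{-2}$. Choose $h^2=\sqrt NQ/R$. By (11), $h^2\le\theta^2/L^2\le\theta^2\bar\rho$, and
$$\langle|f|^2\rangle\le C\big(\langle|\mathcal D|^2\rangle+NQ^2/h^2+h^2R^2\big)\le C\theta^2R^2/L^2 .$$

Apply (5) to $v$ with $\varepsilon=\theta$, take expectations and divide by $T$. The boundary terms vanish in the limit because the run is sustained. Mark the quantities built from $v$ by a subscript. Hölder's inequality gives
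$$[\rho_v^2]\le\big([\rho_v^{7/3}]/m_v^{1/3}\big)^{3/4}(m_v^2)^{1/4}.$$
A second application, to the time and ensemble average, yields
$$\frac{\langle\rho_v^2\rangle^{4/3}}{\langle m_v^2\rangle^{1/3}}\le(1+C\theta)\Big(\langle\rho_v^2\rangle+\frac43\langle K_v\rangle\Big)+C\theta R^2.\tag{B.1}$$

It remains to return to $\psi$. Since $|\rho_v-\rho|\le2h\sqrt\rho+h^2$, the root mean squares of $\rho_v-\rho$ and $m_v-m$ are at most $3\theta\bar\rho$. Thus $\langle\rho_v^2\rangle$ and $\langle m_v^2\rangle$ equal $\langle\rho^2\rangle$ and $\langle m^2\rangle$ up to factors $1+O(\theta)$. Also $k_fh\le\theta\bar\rho$, so
$$\langle K_v\rangle\le(1+\theta)\mathcal E_{lin}+2\theta\bar\rho^2 .$$
Dividing (B.1) by $R^2$ gives $g^{1/3}\le(1+C\theta)(1+2/(3\eta))$, which proves (12). $\square$

## Appendix C. Moment bounds and proof of (20)

### C.1. Moments

Let $\gamma_{\mathbf k}=\mu+\nu k^2+\Gamma_{\mathbf k}$, with $\Gamma_{\mathbf k}\ge0$ square summable, and put $C_\Gamma=\mu^{-1}\sum\Gamma_{\mathbf k}^2$. Bounding $\Gamma\psi$ in the maximum norm gives
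$$2\,|[\rho\psi^*\Gamma\psi]|\le\mu[\rho^2]+C_\Gamma m^2 .$$
Each Fourier coefficient of $\rho\psi$ is at most $(m[\rho^2])^{1/2}$ in modulus. So the quadratic variation rate of $H$ is at most $8Q(k_f^2+m)H$.

Using (18), the generator $\mathcal L$ of (6) satisfies, for $q>1$,
$$\mathcal Lm^q\le qm^{q-1}(-2\mu m+qQ),$$
$$\mathcal LH^q\le qH^{q-1}\big(-2\mu H-2\nu Z+C_qQ(k_f^2+m)+C_\Gamma m^2\big).$$
Young's and Gronwall's inequalities bound all moments of $m$, and then of $H$, uniformly in time.

In **CASE 3** we have $C_\Gamma=0$. Take $q=3/2$, and use $m^2\le2H$ and $k_f^2\le\bar\rho$. Together with (19), this gives
$$\nu\langle H^{1/2}Z\rangle\le CQ\langle H\rangle,\qquad\mu\langle H\rangle\le CQ\bar\rho.\tag{C.1}$$

### C.2. A second virial identity

We use the standard pressure multiplier of compressible flow [19]. Let $\Delta\varphi=\delta\rho$ and $W=[\mathbf j\cdot\nabla\varphi]$. By Sobolev's inequality, $W$, its quadratic variation rate and $X$ are bounded by polynomials in $H$. Hence $\langle X\rangle$ is finite and the drift of $W$ has zero average. We estimate the three parts of this drift, using
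$$m\|\delta\rho\|_2^2\le X,\qquad\|\delta\rho\|_3^3\le X,\qquad\|\psi\|_6^2\le m+X^{1/3}.\tag{C.2}$$

*Conservative part.* For $f=0$ we can write $\Pi=\nabla^2\rho-4\,\mathrm{Re}(\psi^*\nabla^2\psi)+\rho^2I$. By (3), this part equals
$$X-[|\nabla\rho|^2]-\|\nabla\Delta^{-1}\nabla\cdot\mathbf j\|_2^2-4[\mathrm{Re}(\psi^*\nabla^2\psi):\nabla^2\varphi].$$
By (4), the two middle terms together are at least $-4[\rho|\nabla\psi|^2]$. Integration by parts gives
$$[\rho|\nabla\psi|^2]=mK-\tfrac12[|\nabla\rho|^2]-\mathrm{Re}[\delta\rho\,\psi^*\Delta\psi]\le mK+\sqrt{XZ}.$$
The Calderón-Zygmund inequality in $L^3$ and (C.2) give $[\rho|\nabla^2\varphi|^2]\le CX$. The conservative part is therefore at least
$$X-4mK-C\sqrt{XZ}\ge\tfrac34X-4mK-CZ .$$

*Dissipative part.* With $f=-D\psi$, this part is
$$4[\mathrm{Im}(f^*\nabla\psi)\cdot\nabla\varphi]-2[\mathrm{Im}(\psi^*f)\,\delta\rho]+[\mathbf j\cdot\nabla\Delta^{-1}(\sigma-[\sigma])].$$
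The operator $\nabla\Delta^{-1}$ has norm at most $CL$ from $L^2$ to $L^6$ and from $L^{3/2}$ to $L^3$. So the modulus of this part is at most
$$C\|f\|_2\big(L\|\nabla\psi\|_3\|\delta\rho\|_2+X^{1/2}+L\|\psi\|_6^2K^{1/2}\big).$$
Integration by parts gives $\|\nabla\psi\|_3^2\le C\|\psi\|_6Z^{1/2}$. By (C.2), $\|\psi\|_6^2\|\delta\rho\|_2^2\le2X$. We also have $\|\delta\rho\|_2^2\le2H$ and $K^3\le mKZ$. With $\Sigma=X+Z+mK$, it follows that
$$\|\nabla\psi\|_3^2\|\delta\rho\|_2^2\le CH^{1/2}\Sigma,\qquad \|\psi\|_6^4K\le CH^{1/2}(mK+X^{2/3}K^{1/2})\le CH^{1/2}\Sigma .$$
The modulus of the dissipative part is thus at most
$$\tfrac14\Sigma+C(1+L^2H^{1/2})\|D\psi\|_2^2 .$$

*Itô part.* The second variations of $\rho$ and $\mathbf j$ along a plane wave are constant in space and contribute nothing. The cross terms are bounded by $CLQ\sqrt m(\sqrt K+k_f\sqrt m)$. By (19), their average is at most $CLQ\bar\rho^{3/2}$.

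Averaging the three parts and multiplying by $\nu$, we find
$$\nu\langle X\rangle\le C\nu\langle mK+Z\rangle+C\nu\big\langle(1+L^2H^{1/2})\|D\psi\|_2^2\big\rangle+C\nu LQ\bar\rho^{3/2}.$$
The first term on the right is at most $CQ\bar\rho$, by (8) and (19). The last is $o(Q\bar\rho)$, because $\nu^2\bar\rho\le\nu^2Q/(2\mu)\to0$.

In the middle term, $\nu\langle|D\psi|^2\rangle=\nu(\mu Q+\nu P)/2=o(Q\bar\rho)$. Finally, $\|D\psi\|_2^2\le2\mu^2m+2\nu^2Z$, so (C.1) gives
$$\nu\langle H^{1/2}\|D\psi\|_2^2\rangle\le C(\nu\mu^2+\nu^2Q)\langle H\rangle\le C\Big(\nu\mu+\frac{\nu^2Q}{\mu}\Big)Q\bar\rho=o(Q\bar\rho).$$
This proves (20). $\square$
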